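# Martingale or strict local martingale? Exact tests for processes with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a driftless diffusion, the test of Delbaen–Shirakawa and Kotani decides from the coefficient whether the process is a true martingale. We prove corresponding tests for processes with jumps. A nonnegative local martingale with an arbitrary jump kernel, whose relative fluctuations increase with its level, is a martingale if and only if an explicit series diverges. For $dX=\sigma(X_-)\,dL$ this gives a closed-form test for every Lévy martingale $L$ without negative jumps. We also obtain exact tests for real-valued solutions driven by the standard Lévy processes with jumps of both signs. These have a different form: for a two-sided $\alpha$-stable driver, the condition is $|\sigma(x)|=o(|x|(\log|x|)^{1/\alpha})$. Without monotonicity no local integral test exists, even for a Poisson driver.

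## 1. Introduction

Herdegen and Herrmann [HH] decide, from its input parameters, whether a process with a single jump is a strict local martingale, a martingale, or an $H^1$-martingale. The question behind their work is whether this can be done for the jump processes used in practice, which jump many times and are specified by their local characteristics. Protter [P1] notes that even for integrals against a Lévy process it is "hard to determine if the stochastic integral that will result will be a strict local martingale, or just a martingale".

The best previous results known to me are of four kinds.

* **Diffusions.** A nonnegative solution of $dX=\sigma(X)\,dW$ is a martingale if and only if $\int^\infty x\,\sigma(x)^{-2}dx=\infty$ (Delbaen–Shirakawa [DS]). Kotani [Ko] treats real-valued diffusions and Mijatović–Urusov [MU] treat stochastic exponentials. Bayraktar–Xing [BX] recently obtained multidimensional criteria. None of these allows jumps.
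* **Reduction to explosion.** A nonnegative local martingale is a martingale exactly when it does not explode after a change of measure. See [F, CFY, CG], and Goodman [G] for Markov chains. With jumps, this leaves an explosion problem to which Feller's test does not apply.
* **One-sided conditions.** There are conditions of Novikov type [LM] and of Beneš type [KL], and Lyapunov criteria for explosion [MP, LYZ].
* **Solvable families.** Exact criteria are known for single jump processes [HH] and exponentially affine processes [KMK, KR]. Time-changed Lévy processes can be treated through the perpetual integral test of Erickson–Maller [EM]. Döring–Kyprianou [DK] use time changes to classify the boundary at infinity for stable SDEs.

Theorem 1 below is a necessary and sufficient test that needs no such solvable structure. Theorems 3 and 4 are analogues of the Delbaen–Shirakawa and Kotani theorems for Lévy-driven equations. To my knowledge these results are new outside the special cases listed above. They assume monotonicity at infinity, except for Theorem 3(c). Proposition 5 shows that a restriction of some kind is needed for any local integral test.

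**Conventions.** Filtrations satisfy the usual conditions. "Martingale" means martingale on $[0,\infty)$, not necessarily uniformly integrable. Initial values are deterministic unless stated otherwise. We call $X$ *unbounded* if $P(\sup_t|X_t|>x)>0$ for every $x$; a local martingale that is not unbounded is a martingale. We write $X_t^*=\sup_{s\le t}|X_s|$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

## 2. Results

### 2.1 Nonnegative local martingales

Let $X\ge0$ be a càdlàg local martingale with absolutely continuous characteristics. Write $d\langle X^c\rangle_t=a_t^2X_t^2\,dt$. Let $K_t(du)\,dt$ be the compensator of the relative jumps $u=\Delta X_t/X_{t-}\in[-1,\infty)$. For $0<\theta\le\frac12$ put

$$
\ell_\theta(u)=\int_0^u\big(1-(1+s)^{-\theta}\big)ds\ \ge 0,\qquad
\kappa_t(\theta)=\frac{\theta a_t^2}{2}+\int\ell_\theta(u)\,K_t(du).
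$$

Up to the factor $1-\theta$, this is the density of a Hellinger process [JS, Ch. IV].

Set $b_j=\exp(2^j)$ and $\theta_j=2^{-j}$. Fix any $m\ge2$ and put $b=b_m$. A *gauge* is a function $k:[b,\infty)\times(0,\frac12]\to(0,\infty)$ that is nondecreasing in both variables and has $k(x,0+)=0$. Put $k_{ij}=k(b_i,\theta_j)$, and define $d_m,d_{m+1},\dots$ recursively by

$$
\sum_{i=m}^j d_i\,k_{ij}=1\qquad(j\ge m).\tag{1}
$$

The $d_j$ are nonnegative (Lemma 6). Let $S=\sum_{j\ge m}d_j$.

We use the following conditions. Each is required $dt\otimes dP$-a.e. on $\{X_t>b\}$, for all $\theta\le2/\log X_t$:

$$
\text{(U)}\quad\kappa_t(\theta)\le C_0\,k(X_t^*,\theta),\qquad\qquad
\text{(L)}\quad\kappa_t(\theta)\ge k(X_t,\theta)/C_0 .
$$

**Theorem 1.**

(a) *If (U) holds and $S=\infty$, then $X$ is a martingale.*

(b) *If (L) holds and $S<\infty$, then*

$$
E\int_0^\infty X_t1_{\{X_t>b\}}\,dt\le 2e^2C_0\,S\,E[X_0\vee1].\tag{2}
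$$

*In this case $X$ is a strict local martingale unless it never exceeds $b$. If $X^*_{T_0}$ is not essentially bounded, then $EX_T<X_0$ for every $T>T_0$.*

*In particular, suppose that $X$ is unbounded and $\kappa_t(\theta)=\kappa(X_{t-},\theta)$, where $\kappa(x,\theta)$ is positive and nondecreasing in $x\ge b$. Then, with $k=\kappa$,*

$$
X\text{ is a martingale}\iff\sum_j d_j=\infty .
$$

Jumps may have either sign, may go to zero, and may have arbitrarily heavy tails. We need neither uniqueness in law nor any assumption below the level $b$. The recursion (1) is modelled on the renewal identity linking the potential measure of a subordinator to its Lévy tail.

When upward jumps are not extremely large, the series becomes an integral. Let $\ell(u)=(1+u)\log(1+u)-u$, and define the entropy rate and its truncation by

$$
h_t=\frac{a_t^2}2+\int\ell\,dK_t,\qquad h_t^R=\frac{a_t^2}2+\int_{\{1+u\le X_t^R\}}\ell\,dK_t .
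$$

**Corollary 2 (entropy test).** *Let $X$ be unbounded. Suppose that $h_t\asymp h^R_t\asymp h(X_t)$ on $\{X_t>b\}$, for some $R>0$ and some nondecreasing $h:[b,\infty)\to(0,\infty)$. Then*

$$
X\text{ is a martingale}\iff\int^\infty\frac{dx}{x\,h(x)}=\infty .
$$

For a diffusion, $h(x)=\sigma(x)^2/(2x^2)$, and this is the Delbaen–Shirakawa integral. For the single jump processes of [HH] that jump to zero, $h$ is the hazard rate. The integral is then, up to a constant, the right endpoint of the law of the jump time.

The recursion can also be solved when $\kappa(x,\theta)=\lambda(x)\kappa^0(\theta)$. For $j>m$,

$$
d_j=\frac{1/\kappa^0(\theta_j)-1/\kappa^0(\theta_{j-1})}{\lambda(b_j)},
$$

which gives a test of Erickson–Maller form. In the affine case $\lambda=\log$, the test becomes $\int_{0+}d\theta/\kappa^0(\theta)=\infty$; compare [KR].

### 2.2 Nonnegative solutions of Lévy-driven equations

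Let $L\not\equiv0$ be a Lévy martingale with Gaussian variance $a^2$ and Lévy measure $\nu$. Let $\sigma$ be Borel and locally bounded. Let $X$ be any weak solution on $[0,\infty)$ of

$$
dX_t=\sigma(X_{t-})\,dL_t.\tag{3}
$$

Then $X$ is a local martingale. When $L$ has no negative jumps, put

$$
\kappa_L(w,\theta)=\frac{\theta a^2w^2}2+\int\ell_\theta(wz)\,\nu(dz),\qquad
h_L(w)=\frac{a^2w^2}2+\int\ell(wz)\,\nu(dz).
$$

**Theorem 3.** *Suppose that $L$ has no negative jumps, $\sigma\ge0$, and $X$ is nonnegative and unbounded. Put $v(x)=\sigma(x)/x$.*

(a) *Let $v$ be positive and nondecreasing on $[b,\infty)$, and let $\xi_n=\inf\{x\ge b:v(x)\ge2^n\}$. Then $X$ is a strict local martingale if and only if $v$ is unbounded and*

$$
\sum_{n\ge1}\frac1{\kappa_L(2^n,\,1/\log\xi_n)}<\infty .
$$

(b) *If in addition $\int_1^\infty z\log z\,\nu(dz)<\infty$, then $X$ is strict if and only if*

$$
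\int^\infty\frac{dx}{x\,h_L(\sigma(x)/x)}<\infty .
$$

(c) *Drop monotonicity, and assume only $\inf_{x\ge b}v(x)>0$. Suppose that $a\ne0$ and*

$$
\int\big[z\log(1+z)+z^2\log(1+1/z)\big]\,\nu(dz)<\infty .
$$

*Then $X$ is strict if and only if $\int^\infty x\,\sigma(x)^{-2}dx<\infty$.*

Part (b) gives the following tests.

| Driver | $X$ is strict iff this converges |
|---|---|
| $a\neq0$ | $\int^\infty x\,\sigma^{-2}\,dx$ |
| $a=0$, Lévy density $\asymp z^{-1-\alpha}$ near $0$, $1<\alpha<2$ | $\int^\infty x^{\alpha-1}\sigma^{-\alpha}\,dx$ |
| $a=0$, Lévy density $\asymp z^{-2}$ near $0$ | $\int^\infty dx/[\sigma\log^2(e+\sigma/x)]$ |
| finite variation | $\int^\infty dx/[\sigma\log(e+\sigma/x)]$ |

The first two integrals are also the tests for entrance from infinity of diffusions and stable SDEs [DK]. This coincidence fails in general. Take a compensated Poisson driver and $\sigma(x)=x\log x\sqrt{\log\log x}$ for large $x$. Then $X$ is strict. Yet it cannot come down from infinity, because it decreases only along $\dot x=-\sigma(x)$ and $\int^\infty dx/\sigma=\infty$.

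Part (a) also shows that, for monotone $v$, *linear growth is the exact condition for the martingale property to hold for all drivers*. If $v$ is unbounded, take $\nu=\sum_n2^{-n/2}\xi_n^{-1}\delta_{\xi_n}$. Then $\kappa_L(2^n,1/\log\xi_n)\ge c\,2^{n/2}$, so $X$ is strict.

### 2.3 Jumps of both signs

If $L$ has jumps of both signs and $\sigma$ is superlinear, then $X$ can jump across zero and $E|X_t|$ can become infinite. For $w>0$ define

$$
g^\pm(w)=\int(\pm wz-1)^+\nu(dz),\qquad g=g^++g^-,
$$

$$
H(w)=a^2w^2+\int\big(w^2z^2\wedge w|z|\big)\nu(dz),\qquad B(w)=w\int_{|z|>w^{-1/2}}|z|\,\nu(dz).
$$

Assume that $E|L_1|^p<\infty$ for some $p\in(1,2]$, and that $g^+(w)\asymp g^-(w)>0$ for large $w$. We distinguish two types of driver.

* **Type I:** $\int_{w|z|>1}|wz|^p\,\nu(dz)\le CH(w)$ for large $w$. This holds if $a\ne0$. It also holds, with $p<\alpha$, if the Lévy density is $\asymp|z|^{-1-\alpha}$ near $0$ and $1<\alpha<2$.
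* **Type II:** $B(w)\ge cH(w)$ for large $w$. This holds if $L$ has finite variation. It also holds if $a=0$ and the Lévy density is $\asymp z^{-2}$ near $0$.

The two types include the two-sided stable, Merton, Kou, variance gamma, normal inverse Gaussian and CGMY martingales.

**Theorem 4.** *Let $X$ be an unbounded solution of (3). Suppose that $|\sigma(x)|=|x|\,v(|x|)$ for $|x|\ge b$, with $v$ positive and nondecreasing. Write $v_y=v(e^y\vee b)$, $H_y=H(v_y)$ and $g_y=g(v_y)$.*

(I) *Let $L$ be of type I. Assume either that $\nu(|z|>s)\ge s^{-q}$ for some $q$ and all large $s$, or that $v_y\ge y^\delta$ for some $\delta>0$ and all large $y$. Then $X$ is a martingale if and only if*

$$
\lim_{r\to\infty}\int_{Kg_r}^{r}\frac{dy}{H_y}=+\infty\quad\text{for every }K>0.\tag{4}
$$

(II) *Let $L$ be of type II. Assume that $\tilde v_y=v_y\wedge y$ satisfies $\tilde v_{2y}\le C\tilde v_y$ for large $y$. Then $X$ is a martingale if and only if*

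$$
H_r\log(e+v_r)=o(r)\qquad(r\to\infty).\tag{5}
$$

*In both cases, if $X$ is a martingale, then $EX_T^*<\infty$ for every $T$.*

If one formally sets $\nu=0$, then $g=0$ and (4) is Kotani's condition. With jumps, the theorem gives the following.

* For a two-sided $\alpha$-stable driver, $g\asymp H\asymp w^\alpha$. So $X$ is a martingale if and only if $|\sigma(x)|=o(|x|(\log|x|)^{1/\alpha})$.
* For a finite variation driver, (5) reads $v(x)\log(e+v(x))=o(\log x)$.
* Let $\sigma(x)^2=x^2\log|x|\,\log\log|x|$ for large $|x|$. With a Brownian driver, $X$ is a martingale by Kotani's test. Now add bounded symmetric compound Poisson jumps, however small and rare. Then $g\asymp w$ and $H\asymp w^2$, so the integral in (4) stays bounded and the martingale property is lost.

### 2.4 Monotonicity cannot simply be dropped

**Proposition 5.** *Let $L_t=N_t-t$, with $N$ a standard Poisson process, and let $X_0=1$. There is no Borel function $\Phi\ge0$ such that, for every piecewise affine $\sigma$ on $[0,\infty)$ with $\sigma(x)\ge x$ and equality near $0$,*

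$$
X\text{ is strict}\iff\int_1^\infty\Phi(x,\sigma(x))\,dx<\infty .
$$

## 3. Proof of Theorem 1

**Lemma 6.**

(i) *Each $d_j$ is nonnegative, and $S\ge1/k_{jj}$ for all $j$.*

(ii) *Let $s_i\ge0$. If $\sum_{i=m}^js_ik_{ij}\ge1$ for all $j$, then $\sum s_i\ge S$. If $\sum_{i=m}^js_ik_{ij}\le1$ for all $j$, then $\sum s_i\le S$.*

(iii) *Let $S_n$ be the series obtained by starting (1) at $n$ instead of $m$. If $S<\infty$, then $\inf_nS_n=0$.*

*Proof.* (i) We have $k_{ij}\le k_{i,j-1}$. By induction,

$$
d_jk_{jj}=1-\sum_{i<j}d_ik_{ij}\ge1-\sum_{i<j}d_ik_{i,j-1}=0\qquad(j>m).
$$

Also, (1) gives $1\le k_{jj}\sum_{i\le j}d_i$.

(ii) Put $D_j=\sum_{i=m}^j(s_i-d_i)$. Summation by parts gives

$$
D_jk_{jj}=\Big(\sum_{i=m}^js_ik_{ij}-1\Big)+\sum_{i=m}^{j-1}D_i\,(k_{i+1,j}-k_{ij}).
$$

The differences $k_{i+1,j}-k_{ij}$ are nonnegative. By induction, all $D_j\ge0$ in the first case and all $D_j\le0$ in the second.

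(iii) Fix $n$. Since $k(x,0+)=0$, there is $n'>n$ such that $\sum_{i=n}^jd_ik_{ij}\ge\frac12$ for all $j\ge n'$. Moving the masses $d_n,\dots,d_{n'-1}$ to the index $n'$ only increases these sums. By (ii), $S_{n'}\le2\sum_{i\ge n}d_i$, which tends to $0$ as $n\to\infty$. ∎

For concave $f$ put

$$
A_tf=-\tfrac12a_t^2X_t^2f''(X_t)+\int\big[f(X_t)+uX_tf'(X_t)-f(X_t+uX_t)\big]K_t(du)\ \ge0 .
$$

For $f(x)=x^{1-\theta}/(1-\theta)$, direct calculation gives $A_tf=X_t^{1-\theta}\kappa_t(\theta)$.

**Lemma 7.** *Allow $X_0$ to be an integrable random variable. Let $f\ge0$ be concave, with Lipschitz derivative and $f(x)=o(x)$ at infinity. For every bounded stopping time $\tau$,*

$$
Ef(X_0)-Ef(X_\tau)=E\int_0^\tau A_tf\,dt.\tag{6}
$$

*Moreover, for $0<\theta\le\frac12$,*

$$
E\int_0^\infty X_t^{1-\theta}\kappa_t(\theta)\,dt\le2EX_0^{1-\theta}.\tag{7}
$$

*Proof.* Itô's formula holds for such $f$ [P2, §IV.7]. Together with the compensation formula, it gives (6) at $\tau\wedge\rho_n$ for a localising sequence $(\rho_n)$. The variables $f(X_{\tau\wedge\rho_n})$ are uniformly integrable, because $EX_{\tau\wedge\rho_n}\le EX_0$ and $f(x)=o(x)$. Let $n\to\infty$, using monotone convergence on the right.

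For (7), apply (6) to $(x+\varepsilon)^{1-\theta}/(1-\theta)$ and use Fatou's lemma as $\varepsilon\downarrow0$. ∎

### Proof of (a)

Assume (U), and suppose that $\delta=X_0-EX_T>0$ for some $T$. We show that $S<\infty$.

Let $\tau_j=\inf\{t:X_t>b_j\}$ for $j\ge m$, and set $\tau_{m-1}=0$. The process stopped at $\tau_j\wedge T$ is dominated by the integrable variable $b_j+X_{\tau_j\wedge T}$, so it is a martingale. Hence

$$
E[X_{\tau_j};\tau_j\le T]=X_0-E[X_T;\tau_j>T]\ge\delta .
$$

Define

$$
\psi_j(x)=\int_b^{x\vee b}\big(1-(b/s)^{\theta_j}\big)ds,\qquad f_j(x)=x-\psi_j(x).
$$

Each $f_j$ satisfies the assumptions of Lemma 7. The ratio $\psi_j(x)/x$ is nondecreasing in $x$. As $j\to\infty$, we have $\psi_j\downarrow0$ pointwise and $\psi_j(b_j)/b_j\to1-e^{-1}$. By (6),

$$
E\int_0^{\tau_j\wedge T}A_tf_j\,dt=E\psi_j(X_{\tau_j\wedge T})-\psi_j(X_0)\ge(1-e^{-1})\delta-o(1).\tag{8}
$$

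We now bound the left side from above.

On $\{X_t\le b\}$ we have $A_tf_j=\int\psi_j(X_t+uX_t)\,K_t(du)$. For $j=m$ this is $dt\otimes dP$-integrable on $[0,T]$, by (6). By dominated convergence, the contribution of $\{X_t\le b\}$ to (8) tends to $0$.

On $\{X_t>b\}$ we use $-f_j''(x)\le\theta_jb^{\theta_j}x^{-1-\theta_j}$, which holds for a.e. $x>0$. Comparison with the power function gives

$$
A_tf_j\le b^{\theta_j}X_t^{1-\theta_j}\kappa_t(\theta_j)\le X_t\,\kappa_t(\theta_j).
$$

If $\tau_{i-1}\le t<\tau_i$ with $i\le j$, then (U) bounds the right side by $C_0X_tk_{ij}$.

Put $s_i=E\int_{\tau_{i-1}\wedge T}^{\tau_i\wedge T}X_t\,dt$. Then $\sum s_i\le TX_0$, and (8) yields

$$
\sum_{i=m}^js_ik_{ij}\ge\frac{\delta}{2C_0}\quad\text{for all large }j .
$$

After increasing $s_m$ by a finite amount, this holds for all $j\ge m$. Lemma 6(ii) gives $S<\infty$. ∎

### Proof of (b)

Now put $s_i=E\int_0^\infty X_t1_{\{b_i<X_t\le b_{i+1}\}}dt$. If $i\le j$ and $b_i<X_t\le b_{i+1}$, then $\theta_j\log X_t\le2$. So (L) gives

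$$
X_t^{1-\theta_j}\kappa_t(\theta_j)\ge e^{-2}X_tk_{ij}/C_0 .
$$

By (7), $\sum_{i=m}^js_ik_{ij}\le2e^2C_0E[X_0\vee1]$ for all $j$. Lemma 6(ii) gives (2), also when $X_0$ is random and integrable.

Suppose that $X$ is a martingale and exceeds $b$ with positive probability. Then $E(X_t-b)^+$ is nondecreasing and eventually positive. This contradicts (2).

Finally, suppose that $X^*_{T_0}$ is not essentially bounded and that $X$ is a martingale on $[0,T]$, where $T>T_0$. Let $\tau=\inf\{t:X_t>2b_n\}$ and $F=\{\tau\le T_0\}$, so that $P(F)>0$. For $T_0\le t\le T$,

$$
E[X_t1_{\{X_t>b_n\}};F]\ge E[X_\tau;F]-b_nP(F)\ge\tfrac12E[X_\tau;F].
$$

Apply (2) to $X_{\tau+\cdot}$ under $P(\,\cdot\mid F)$, with $n$ in place of $m$. This gives $(T-T_0)/2\le2e^2C_0S_n$ for every $n\ge m$, contradicting Lemma 6(iii). ∎

## 4. The explicit tests

We use three elementary estimates. For $u\ge-1$ and $0<\theta\le\frac12$,

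$$
\frac{\theta\,\ell(u)}{1+\theta\log^+(1+u)}\le\ell_\theta(u)\le4\theta\,\ell(u),\tag{9}
$$

$$
\ell_\theta(u)\ge c\,\theta\,(u^2\wedge|u|).\tag{10}
$$

For $u\ge0$ and $\lambda\ge1$,

$$
\lambda\ell_\theta(u)\le\ell_\theta(\lambda u)\le\lambda^2\ell_\theta(u),\qquad\ell_{2\theta}(u)\le2\ell_\theta(u).\tag{11}
$$

To check these, note that $\ell_\theta(u)/\theta$ decreases in $\theta$ when $u\ge0$ and increases in $\theta$ when $u\le0$. It tends to $\ell(u)$ as $\theta\downarrow0$, and it equals $2(\sqrt{1+u}-1)^2$ at $\theta=\frac12$. Also $\ell(u)\ge u^2/2$ on $[-1,0]$, and $1-e^{-s}\ge s/(1+s)$ for $s\ge0$. These facts give (9), (10) and the last inequality in (11). The rest of (11) holds because $\ell_\theta'$ is increasing and concave on $[0,\infty)$ and vanishes at $0$.

### Proof of Corollary 2

By (9), both (U) and (L) hold for the gauge $k(x,\theta)=\theta h(x)$. The solution of (1) has $d_j=2^{j-1}/h(b_j)$ for $j>m$. By Cauchy condensation, $S=\infty$ if and only if $\int^\infty dy/h(e^y)=\infty$. ∎

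### Proof of Theorem 3(a)

Here $\kappa_t(\theta)=k(X_{t-},\theta)$ above $b$, where $k(x,\theta)=\kappa_L(v(x),\theta)$ is a gauge. If $v$ is bounded, then $k_{jj}\to0$ and $S=\infty$ by Lemma 6(i). So assume that $v$ is unbounded.

Choose $n_0\in\mathbb Z$ with $2^{n_0}\le v(b)<2^{n_0+1}$. For $n\ge n_0$ put

$$
j(n)=\min\{j\ge m:v(b_j)\ge2^n\},\qquad e_n=1/\kappa_L(2^n,\theta_{j(n)}).
$$

For $n>n_0$ we have $\theta_{j(n)}\le1/\log\xi_n\le2\theta_{j(n)}$. By (11), the series in the theorem converges if and only if $\sum e_n$ does. We compare $\sum e_n$ with $S$.

*Upper bound for $S$.* Put $s_i=\sum_{n:\,j(n)=i}e_{n+1}$. Given $j\ge m$, choose $n$ with $j(n)\le j<j(n+1)$. By (11),

$$
\sum_{i\le j}s_ik_{ij}\ge e_{n+1}\,\kappa_L(2^n,\theta_{j(n+1)})\ge\tfrac14 .
$$

Hence $S\le4\sum_{n>n_0}e_n$ by Lemma 6(ii).

*Lower bound for $S$.* For $n>n_0$, use (1) at $j=j(n)-1$ together with (11):

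$$
1=\sum_{i:\,v(b_i)<2^n}d_i\,\kappa_L\big(v(b_i),2\theta_{j(n)}\big)\le\frac2{e_n}\sum_{i:\,v(b_i)<2^n}d_i\,\frac{v(b_i)}{2^n}.
$$

Multiply by $e_n$ and sum over $n$. This gives $\sum_{n>n_0}e_n\le4S$. Theorem 1 completes the proof. ∎

### Proof of Theorem 3(b)

By (9), condition (U) holds with $k=\theta\,h_L(v(x))$. As in Corollary 2, divergence of the integral implies that $X$ is a martingale.

Suppose that the integral converges. For $w$ bounded away from $0$ we have $h_L(w)\ge c\,w\log(1+w)$. So the integral still converges when $v(x)$ is replaced by $w(x)=v(x)\wedge x$.

Since $\ell(u)\le u\log(1+u)$ for $u\ge0$,

$$
\int_{z>x}\ell(wz)\,\nu(dz)\le w\log(1+w)\int_{z>x}z\,\nu(dz)+w\int_{z>x}z\log z\,\nu(dz).
$$

For large $x$ and $w=w(x)$, the right side is at most $h_L(w)/2$. For $z\le x$ and $\theta\le2/\log x$ we have $\theta\log(1+wz)\le6$. Therefore (9) gives

$$
\kappa_L(v(x),\theta)\ge\kappa_L(w(x),\theta)\ge\theta\,h_L(w(x))/14 .
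$$

After increasing $m$, condition (L) holds for the gauge $\theta\,h_L(w(x))$. Its series converges, so $X$ is strict. ∎

### Proof of Theorem 3(c)

Fix $T$. Let $\lambda(y)$ be half the expected local time of $X$ at $y$ up to time $T$. The Meyer–Tanaka formula [P2, §IV.7] and localisation give

$$
X_0\wedge y-E[X_T\wedge y]=\lambda(y)+E\int_0^TJ(X_t,y)\,dt,\tag{12}
$$

where

$$
J(x,y)=1_{\{x\le y\}}\int(x+\sigma(x)z-y)^+\,\nu(dz).
$$

In particular $\lambda\le X_0$. By the occupation formula, the expected occupation measure of $X$ has density $2\lambda/(a^2\sigma^2)$ on $(b,\infty)$. With $\omega(dy)=y\,\sigma(y)^{-2}dy$, we obtain

$$
E\int_0^TX_t1_{\{X_t>b\}}dt=\frac2{a^2}\int_b^\infty\lambda\,d\omega .\tag{13}
$$

If $\omega(b,\infty)<\infty$, then (13) is bounded in $T$. As in Theorem 1(b), $X$ is strict.

Conversely, suppose that $\delta=X_0-EX_T>0$. For $y\ge X_0$ the left side of (12) is at least $\delta$. Split the last term of (12) as $J_0(y)+J_1(y)+J_2(y)$, according to the three sets

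$$
\{X_t\le b\},\qquad\{X_t>b,\ v(X_t)>M\},\qquad\{X_t>b,\ v(X_t)\le M\}.
$$

The term $J_0(y)$ is finite, and its integrand decreases to $0$ as $y$ increases from $b$ to $\infty$. So $J_0(y)\to0$.

For $J_1$, substitute $s=y/x-1$. When $v>M$ we have $(vz-s)^+/v^2\le\min(z/M,z^2/s)$. Hence

$$
J_1(y)\le\frac{2X_0}{a^2}\int\!\!\int_0^\infty\min\Big(\frac zM,\frac{z^2}s\Big)\frac{ds}{1+s}\,\nu(dz).
$$

For $M=1$ the inner integral equals $z\log(1+z)+z^2\log(1+1/z)$. By dominated convergence, we can fix $M$ so that $J_1\le\delta/4$ everywhere.

For $J_2$, note that $\int J(x,y)\,dy/y=x\int\ell(v(x)z)\,\nu(dz)$. Thus $\int J_2(y)\,dy/y\le TX_0\,h_L(M)<\infty$. The set $\{y>b:J_2(y)>\delta/4\}$ therefore has finite $dy/y$-measure. Since $v$ is bounded below, it has finite $\omega$-measure.

For large $y$ outside this set, (12) gives $\lambda(y)\ge\delta/4$. By (13), $\int_b^\infty\lambda\,d\omega\le a^2TX_0/2$. Hence $\omega(b,\infty)<\infty$. ∎

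## 5. Proof of Theorem 4

In this section put

$$
\tau_r=\inf\{t:|X_t|>e^r\},\qquad\mu(r,T)=E\big[|X_{\tau_r}|;\tau_r\le T\big].
$$

Extend $v$ to $[0,b]$ by the value $v(b)$. We use that $g(w)\ge cw$ for large $w$, and that $cw\le H(w)\le Cw^2$ for $w\ge v(b)$.

### 5.1 Sufficiency

We show that $\sum_{r\in\mathbb N}\mu(r,T)<\infty$ for every $T$. Since $e^rP(\tau_r\le T)\le\mu(r,T)$, this gives $EX_T^*<\infty$, and so $X$ is a martingale.

Let $\phi(x)=\sqrt{1+x^2}$ and $\bar\theta=p-1$. Put

$$
\mathcal Gf(x)=\tfrac12a^2\sigma(x)^2f''(x)+\int\big[f(x+\sigma(x)z)-f(x)-\sigma(x)zf'(x)\big]\nu(dz),
$$

and $\Lambda(x,\theta)=\mathcal G\phi^{1+\theta}(x)/\phi(x)^{1+\theta}$ for $0\le\theta\le\bar\theta$. The Gaussian term and the jump integrand of $\Lambda$ are both convex in $\theta$.

Use Taylor's formula for jumps smaller than $\phi(x)/2$, and the growth of $\phi^{1+\theta}$ for the others. This gives

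$$
\Lambda(x,\theta)\le C\Big(a^2w^2+\int\big(w^2z^2\wedge|wz|^{1+\theta}\big)\nu(dz)\Big)\quad\text{for every }w\ge v(|x|).\tag{14}
$$

**Case II.** Assume (5). Take $w=v_r$ and $\theta=\bar\theta/\log(e+w)$. Then $|wz|^\theta\le e\,(1\vee|z|)^{\bar\theta}$. By (14) and $E|L_1|^p<\infty$, we get $\Lambda(x,\theta)\le CH_r$ for $|x|\le e^r$.

Thus $e^{-CH_rt}\phi(X_t)^{1+\theta}$, stopped at $\tau_r$, is a supermartingale. For large $r$, (5) gives

$$
\mu(r,T)\le\phi(X_0)^p\,e^{CTH_r-\theta r}\le\phi(X_0)^p\,e^{-\theta r/2}.
$$

Condition (5) also gives $v_r\le r$ for large $r$. Hence $\theta\ge\bar\theta/\log(e+r)$, and the bound is summable.

**Case I.** Assume (4). Then $g_r\le r$ for large $r$, so $H_r\le Cr^2$. In particular $H(v(|x|))\le C\phi(x)$.

Write $\phi(x)=|x|+\chi(x)$. We have $0<\chi\le1$, and $|\chi'|\le Cx^{-2}$ and $|\chi''|\le C|x|^{-3}$ for $|x|\ge1$. For $|x|\ge b$ it follows that $\mathcal G\chi(x)\le CH(v(|x|))\le C\phi(x)$.

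The identity $|1+u|-1-u=2(-u-1)^+$ gives $\mathcal G|\cdot|(x)\le2|x|\,g(v(|x|))$ for $|x|\ge b$. Hence $\Lambda(x,0)\le2g(v(|x|))+C$ for all $x$.

By (14) and the type I condition, $\Lambda(x,\bar\theta)\le CH(v(|x|))$. Convexity in $\theta$ now yields

$$
\Lambda(x,\theta)\le2g(v(|x|))+C+C\theta H(v(|x|)),\qquad0\le\theta\le\bar\theta.\tag{15}
$$

By mollification, choose a smooth nonincreasing $\eta$ with $1/H_{s+1}\le\eta(s)\le1/H_s$. For large $r$ put

$$
K=\frac{2T+2}{\bar\theta},\qquad y=K\max(g_r,\log r),\qquad\lambda=\frac{\bar\theta}{\eta(y)} .
$$

Then $\int_y^r\eta\to\infty$ as $r\to\infty$. For those $r$ with $g_r\ge\log r$, this follows from (4). For the other $r$, it follows from $y=K\log r$ and $H_r\le C\log^2r$.

Define

$$
G(s)=\int_0^s\min\big(\bar\theta,\lambda\eta(s')\big)\,ds',\qquad V=\phi\,e^{G(\log\phi)}\le\phi^p .
$$

The function $V$ is $C^1$ and piecewise $C^2$. Since $G$ is concave, at each $x$ some multiple of $\phi^{1+\theta}$ dominates $V$ everywhere and equals it at $x$, where

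$$
\theta=G'(\log\phi(x))\le\lambda/H(v(|x|)).
$$

Hence $\mathcal GV(x)\le\Lambda(x,\theta)V(x)$. By (15), $\mathcal GV\le(2g_r+C+C\lambda)V$ on $[-e^r,e^r]$.

We also have $V(X_{\tau_r})\ge|X_{\tau_r}|e^{G(r)}$ and $G(r)=\bar\theta y+\lambda\int_y^r\eta$. The supermartingale argument of Case II gives, for large $r$,

$$
\mu(r,T)\le\phi(X_0)^pe^{CT}\exp\Big(2Tg_r-\bar\theta y-\lambda\Big[\int_y^r\eta-CT\Big]\Big)\le\phi(X_0)^pe^{CT}r^{-2}.
$$

This is summable. ∎

### 5.2 Two lemmas

For the rest of this section, suppose that $X$ is a martingale and that $v$ is unbounded. The first lemma shows that mass which reaches a high level multiplies by crossing zero. The second bounds the cost of reaching that level.

**Lemma 8.** *There are $c,C>0$ such that, for all large $s$ and all $r,T_0,T>0$,*

$$
E|X_{T_0+T}|\ge\tfrac13\,\mu(s,T_0)\exp\big(c\,g_r\,(T-CI)\big),
$$

*where $I=0$ if $r\le s-1$, and $I=\int_{s/4}^rdy/H_y$ otherwise.*

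*Proof.* Work on $F=\{\tau_s\le T_0\}$, which we may assume has positive probability. Put

$$
\rho=\inf\{t:|X_{\tau_s+t}|\le e^{s-1}\},\qquad Y_t=X_{\tau_s+(t\wedge\rho)}.
$$

For $t\le\rho$ let $w_t=\sigma(Y_{t-})/Y_{t-}$. Define

$$
\Gamma_t=2\int_0^{t\wedge\rho}\!\!\int(-w_{t'}z-1)^+\,\nu(dz)\,dt',\qquad Z=|Y|\,e^{-\Gamma}.
$$

Up to time $\rho$ the left limits of $Y$ stay away from $0$, so Tanaka's formula has no local time term. It shows that $Z$ is a nonnegative local martingale. Up to $\rho$, its relative Gaussian variance is $a^2w_t^2$ and its relative jumps are $u=|1+w_tz|-1$. Since $Z\le|Y|$ and $Y$ is a martingale, $Z$ is a martingale.

We claim that the rate $\kappa_t$ of $Z$ satisfies

$$
\kappa_t(\theta)\ge c\,\theta H(|w_t|)\qquad(t<\rho).\tag{16}
$$

If $w_tz\notin[-3,-\frac32]$, then $|u|\ge|w_tz|/3$. The remaining $z$ contribute to $H(|w_t|)$ at most

$$
3\int(-w_tz-1)^+\nu(dz)\le C\int(w_tz-1)^+\nu(dz)\le C\int_{w_tz>1}|u|\,\nu(dz),
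$$

where we used $g^+\asymp g^-$. Now (16) follows from (10).

Define a probability measure by $dQ=Z_T1_F\,dP/\mu(s,T_0)$. Since $Z_\rho\le e^{s-1}$ and $Z_0\ge e^s$, we have $Q(\rho\le T)\le1/e$.

Apply (7) to $Z$ with $\theta=1/y$, where $y\ge2$. When $\log|Y_t|\le2y$ we have $Z_t^{1-\theta}\ge e^{-2}Z_t$. Together with (16), this gives

$$
E_Q\int_0^{T\wedge\rho}1_{\{y<\log|Y_t|\le2y\}}dt\le\frac{Cy}{H_y}\le2C\int_{y/2}^y\frac{dy'}{H_{y'}} .
$$

If $r>s-1$, sum over those $y\in\{s/2,s,2s,\dots\}$ with $y<r$. The $Q$-expected time before $T\wedge\rho$ during which $|Y|\le e^r$ is then at most $C'I$. If $r\le s-1$, that time is zero.

By Markov's inequality, with $Q$-probability at least $1-\frac1e-\frac14>\frac13$ we have $\rho>T$ and that time is at most $4C'I$. On this event $\Gamma_T\ge c\,g_r(T-4C'I)$, again because $g^+\asymp g^-$. Finally, $|X|$ is a submartingale, so

$$
E|X_{T_0+T}|\ge E[|Y_T|;F]=\mu(s,T_0)\,E_Q\,e^{\Gamma_T}.\qquad∎
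$$

**Lemma 9.** *Put $w(s)=v_{s-1}\wedge(s-1)$ and $N(s)=\lceil4s/\log w(s)\rceil$. For all large $s$ and all $T_0,t>0$,*

$$
\mu(2s,T_0+t)\ge\mu(s,T_0)\Big[\frac18\min\Big(1,\frac{t\,B(w(s))}{N(s)}\Big)\Big]^{N(s)} .
$$

*Proof.* Write $w=w(s)$ and assume $w>256$. Divide $[s,2s]$ and $[0,t]$ into $N(s)$ equal parts. It suffices to prove, for $s\le s_1<s_2\le s_1+\frac14\log w$ and $T_1,\Delta>0$, that

$$
\mu(s_2,T_1+\Delta)\ge\tfrac18\min\big(1,\Delta B(w)\big)\,\mu(s_1,T_1).
$$

Write $\tau=\tau_{s_1}$ and $\tau'=\tau_{s_2}$. Work on $\{\tau\le T_1\}$, and let $E'$ denote expectation given $\mathcal F_\tau$. Put $x=|X_\tau|\ge e^{s_1}$ and $\mu'=E'[|X_{\tau'}|;\tau'\le\tau+\Delta]$. We must show that $\mu'\ge\frac x8\min(1,\Delta B(w))$, so we may assume $\mu'<x/4$.

Let $\rho$ be the minimum of $\tau'$ and the first time after $\tau$ at which $|X|\le x/2$. Optional sampling at $(\tau+t')\wedge\rho$ gives

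$$
E'\big[|X_{\tau+t'}|;\tau+t'<\rho\big]\ge x-\frac x2-\mu'\ge\frac x4\qquad(0\le t'\le\Delta).
$$

Consider a jump $z$ of $L$ during $(\tau,\rho]$ with $|z|>w^{-1/2}$. Just before it, $|X_-|\ge x/2\ge e^{s-1}$. Just after it,

$$
|X|\ge|X_-|\,(w|z|-1)\ge\tfrac12|X_-|\,w|z|\ge\tfrac14x\sqrt w>e^{s_2}.
$$

So such a jump can only occur at time $\tau'$. The compensation formula gives $\mu'\ge\Delta\cdot\frac x4\cdot\frac12B(w)$. ∎

### 5.3 Necessity

Both (4) and (5) hold when $v$ is bounded, so it was no restriction to take $v$ unbounded. Call $s$ *dyadic* if it is a power of $2$. Since $X$ is unbounded, we can fix a large dyadic $s_0$ and a time $T_0$ with

$$
\mu(s_0,T_0)>0,\qquad E\int_0^{T_0\wedge\tau_{s_0}}1_{\{|X_t|>b\}}dt>0 .
$$

**Case I.** We first show that, for some $C_1$,

$$
\mu(s,T_0+1)\ge e^{-C_1s}\quad\text{for all large dyadic }s.\tag{17}
$$

Suppose that $\nu$ has the power lower bound. Consider a jump of $L$ with $|z|>2e^s/(b\,v(b))$ that occurs no later than $\tau_s$, at a time when $|X_-|>b$. It takes $|X|$ above $e^s$, so it occurs at $\tau_s$. The compensation formula gives

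$$
P(\tau_s\le T_0)\ge c\,\nu\big(|z|>2e^s/(b\,v(b))\big)\ge c'e^{-qs},
$$

and (17) follows.

Suppose instead that $v_y\ge y^\delta$. Then $N(s)\le Cs/\log s$ and $B(w(s))\ge1$ for large $s$. Lemma 9 with $t=1/s$ gives $\mu(2s,T_1+1/s)\ge e^{-Cs}\mu(s,T_1)$ for every $T_1$. Iterating from $s_0$ gives (17).

Now suppose that (4) fails. Then there are $K,M>0$ and a sequence $r\to\infty$ along which $\int_{Kg_r}^rdy/H_y\le M$. Choose a dyadic $s\in[4Kg_r,8Kg_r)$. Then $I\le M$ in Lemma 8, and (17) gives

$$
E|X_{T_0+1+T}|\ge\tfrac13\exp\big(g_r\,[\,c(T-CM)-8C_1K\,]\big).
$$

Fix $T$ so large that the square bracket is positive. Since $g_r\to\infty$, we get $E|X_{T_0+1+T}|=\infty$. This contradicts the martingale property.

**Case II.** Suppose that (5) fails. By monotonicity and $H(w)\ge cw$, there are $\varepsilon>0$ and arbitrarily large dyadic $y$ such that $w=w(y)$ satisfies

$$
H(w)\log w\ge\varepsilon y .
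$$

Fix such a $y$. The constants below do not depend on it.

Let $s=2^{-i}y\ge s_0$ with $i\ge1$. The doubling assumption gives $w(s)\ge e^{-Ci}w$, and hence $\log w\le Ci\log w(s)$. We also have $H(\lambda w)\ge\lambda^2H(w)$ for $\lambda\le1$. With the type II condition, these give

$$
N(s)\le Ci\,2^{-i}\frac y{\log w},\qquad B(w(s))\ge e^{-Ci}\frac y{\log w}.
$$

Apply Lemma 9 with $t=2^{-i}$. The expression in square brackets is at least $e^{-Ci}$, so its $N(s)$-th power is at least $\exp(-Ci^22^{-i}y/\log w)$. Multiplying over $i$ gives

$$
\mu(y,T_0+1)\ge c\,e^{-Cy/\log w}\ge c\,e^{-C_2H(w)} .
$$

Now apply Lemma 8 with $s=y$ and $r=y-1$. Here $I=0$ and $g_r\ge g(w)\ge B(w)/2\ge cH(w)$. Therefore

$$
E|X_{T_0+1+T}|\ge c\exp\big((c'T-C_2)H(w)\big).
$$

Fix $T>C_2/c'$ and let $y\to\infty$. Again $E|X_{T_0+1+T}|=\infty$, a contradiction.

Thus the criteria are necessary. By §5.1, they imply $EX_T^*<\infty$. This completes the proof of Theorem 4. ∎

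## 6. Proof of Proposition 5

For $k\ge1$ put $\beta_k=e^{k^2}$, $I_k=(\beta_k,\beta_{k+1}]$ and $s_k=\beta_{k+3}/2$. For $\epsilon\in\{0,1\}$, call $I_k$ *fast* if $k\equiv\epsilon\pmod2$. Let $\sigma_\epsilon=s_k$ on each fast interval $I_k$, and let $\sigma_\epsilon(x)=x$ elsewhere. We show that both $\sigma_0$ and $\sigma_1$ give strict local martingales.

Between jumps, $X$ decreases at speed $\sigma_\epsilon(X)$. Outside the fast intervals a jump doubles $X$. So, with positive probability, $X$ jumps into the first fast interval by time $1$. Call this event $F_0$ and the time of this jump $\rho_0$.

From a point $x$ of a fast interval $I_k$, the drift needs time

$$
\delta=(x-\beta_k)/s_k\le\delta_k:=2e^{-4k-8}
$$

to leave $I_k$. With probability $1-e^{-\delta}\ge\delta(1-\delta_k)$, a jump comes first. That jump lands in the fast interval $I_{k+2}$, above $s_k$.

Let $F_n\subset F_0$ be the event that this happens for each of the next $n$ jumps, and let $\rho_n$ be the time of the $n$-th of them. On $F_n$ we have $\rho_n\le T:=1+\sum_k\delta_k$. Also $P(F_n)\to0$. On $F_n$, with $X_{\rho_n}\in I_k$,

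$$
E\big[X_{\rho_{n+1}};F_{n+1}\mid\mathcal F_{\rho_n}\big]\ge(X_{\rho_n}-\beta_k)(1-\delta_k)>0 .
$$

For $n\ge1$ we have $\beta_k/X_{\rho_n}\le\beta_k/s_{k-2}=2e^{-2k-1}$. The relative losses are therefore summable, and $\inf_nE[X_{\rho_n};F_n]>0$. If $X$ were a martingale, these expectations would equal $E[X_T;F_n]$, which tends to $0$. So $X$ is strict.

Suppose that a function $\Phi$ as in the proposition exists. At every $x$, at least one of $\sigma_0(x)$ and $\sigma_1(x)$ equals $x$. Hence

$$
\int_1^\infty\Phi(x,x)\,dx\le\int_1^\infty\Phi(x,\sigma_0(x))\,dx+\int_1^\infty\Phi(x,\sigma_1(x))\,dx<\infty .
$$

The test would then declare the solution with $\sigma(x)=x$ to be strict. But that solution is the martingale $2^{N_t}e^{-t}$. ∎
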